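\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Sign}{\mathsf{Sign}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\eps}{\varepsilon}

\title{\bf On the Query Complexity of Hash-Based Signatures with Quantum
Algorithms: A Tight Lower Bound and Comparison with Classical Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many calls to an ideal hash function a signature scheme needs when
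its algorithms are quantum. Barak and Mahmoody showed that a classical scheme
needs $\Omega(\lambda)$ calls for $\lambda$ bits of security. We prove the same
bound in the quantum random oracle model. The public key and the signatures are
classical, while all three algorithms may query in superposition and the secret
key may be a quantum state. If key generation and signing make $d$ queries in
total, verification makes $v$ queries, and the message space is large enough,
then one signature and $2^{O(d)}\mathrm{poly}(v/\eps)$ quantum queries suffice to
forge, with a success probability at most $\eps$ below the acceptance probability
of an honest signature. The result is unconditional, allows any completeness
error, and does not depend on the output length of the oracle. It follows that
the optimal number of queries is $\Theta(\lambda)$, so that quantum computation
improves on Lamport's scheme by at most a constant factor. Finally, we extend the
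bound to random permutations with forward queries.
\end{abstract}

\section{Introduction}

Digital signatures can be built from a hash function alone. The basic
construction is Lamport's one-time scheme \cite{Lamport}, which uses $3\lambda$
hash evaluations for a $\lambda$-bit message. Its descendants are among the most
trusted signature schemes against quantum attacks. They are, however, expensive.
Given an ideal hash function, message authentication takes a constant number of
evaluations, whereas the cost of these signatures grows with the security level.

For classical algorithms this cost cannot be avoided. Gennaro, Gertner, Katz and
Trevisan \cite{GGKT} obtained the first lower bounds on the efficiency of
black-box signature constructions. In 2007, Barak and Mahmoody \cite{BM} proved
that a scheme for sufficiently long messages, whose algorithms make $q$ classical
queries to a random oracle in total, is broken with $2^{(1+o(1))q}$ queries. Hence
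Lamport's scheme is optimal up to a constant factor.

A quantum computer can evaluate a hash function in superposition, a situation
described by the quantum random oracle model (QROM) \cite{BDF}. If the honest
parties have this ability, can they sign with $o(\lambda)$ queries, or even with a
constant number? To our knowledge this question has remained open. The argument
of \cite{BM} compares the lists of points queried by the different algorithms,
and a quantum algorithm has no such list. One query can touch the whole domain,
and the signer can undo a query made during key generation. Nor can the
algorithms simply be replaced by classical ones: Yamakawa and Zhandry \cite{YZ22}
showed that, relative to a random oracle, efficient quantum algorithms can find
publicly verifiable strings that efficient classical algorithms cannot.

Earlier work relating quantum and classical access to a random oracle includes:
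\begin{enumerate}
\item impossibility results for key agreement and public-key encryption in the
QROM \cite{ACC}, \cite{CKT}, \cite{LLLL};
\item classical simulation of acceptance probabilities, which follows from the
recently proved Aaronson--Ambainis conjecture \cite{AA}, \cite{BDST};
\item lifting theorems for games with a classical challenger \cite{CGLS},
\cite{YZ21};
\item the recording of quantum queries in superposition \cite{Zh19}, and quantum
versions \cite{GLLZ} of Unruh's presampling method \cite{Unruh}.
\end{enumerate}
These results do not settle the question. In particular, the number of honest
queries appears in the exponent of the Barak--Mahmoody bound. A simulation of the
honest parties with polynomial overhead would therefore give at best an attack of
cost $2^{\mathrm{poly}(q)}$.

We answer the question in the negative by giving an attack of cost $2^{O(q)}$.
The attack must hold its total loss to a constant factor per honest query, and it
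does so in three steps.

We first compare the real experiment with a reference experiment in which the
oracle is uniform except at a few planted points. The comparison is a bound of
$\chi^2$ type. We prove it in its dual form, against test functions, where it
reduces to an inequality in one coordinate. The planted oracles are the
bit-fixing sources of presampling \cite{Unruh}. The inequality is related in
spirit to global hypercontractivity \cite{KLLM}, which also obtains
alphabet-independent bounds by conditioning on small sets of coordinates.

We next replace the quantum secret key by a classical sketch, and construct a
substitute signer that works from the sketch alone. Polynomial extrapolation
shows that it reproduces the signatures of the reference experiment up to a
factor $2^{O(q)}$ in probability.

Finally, the forger learns the points that are likely to be planted and samples a
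sketch from its posterior distribution. This step follows the pattern of
Impagliazzo and Rudich \cite{IR} and of Barak and Mahmoody \cite{BM}. A quantile
argument takes the place of the set-system lemma of \cite{BM}, so the verifier
need not be analyzed and its query count enters only polynomially.

Section~\ref{prelim} describes the model and collects the tools. The attack is
stated and analyzed in Section~\ref{bound}. In Section~\ref{compare} we compare
quantum and classical schemes and treat random permutations.
Section~\ref{concl} concludes, and two proofs are deferred to the appendices.

\section{Definitions and System Model}\label{prelim}

\subsection{System}

Let $\X$ be a finite set and let $\Y=\{0,1\}^\ell$. The oracle $H$ is uniformly
distributed on $\Y^{\X}$, and a query applies the unitary
$|x,y\rangle\mapsto|x,y\oplus H(x)\rangle$. We write $H_S$ for the restriction of
$H$ to $S\subseteq\X$. As in \cite{BM}, only queries are counted. Between queries,
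every party may perform any quantum operation that does not depend on $H$. All
registers are finite-dimensional, and $\log$ is to base 2.

A \emph{signature scheme} with finite message set $\M$ consists of three quantum
oracle algorithms:
\begin{itemize}
\item $\Gen$ makes at most $k$ queries, and outputs a classical public key $p$
and a quantum secret key;
\item $\Sign$ takes $p$, the secret key and $m\in\M$, makes at most $s$ queries,
and outputs a classical signature $\sigma$;
\item $\Ver$ takes $(p,m,\sigma)$, makes at most $v$ queries, and accepts with a
probability that we denote by $\alpha(p,m,\sigma;H)$.
\end{itemize}
We put $d\triangleq k+s$ and assume, without loss of generality, that
$d,v\geq1$. The signer may destroy the key.

\subsection{Completeness and Security}

In the \emph{real experiment}, $H$ and $m$ are chosen uniformly and independently,
and $\Gen$ and $\Sign$ are run. Let $P$ denote the law of $(p,m,\sigma,H)$.

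\begin{definition}{\rm
The \emph{completeness} of the scheme is
$c\triangleq\E_P\,\alpha(p,m,\sigma;H)$. A \emph{forger} receives $(p,m,\sigma)$
from the real experiment and makes quantum queries to $H$. It \emph{succeeds} if
it outputs $(m^*,\sigma^*)$ such that $m^*\neq m$ and $\Ver$ accepts
$(p,m^*,\sigma^*)$. The scheme has \emph{$\lambda$ bits of security} if every
forger with at most $2^\lambda$ queries succeeds with probability less than $1/2$.}
\end{definition}

The forger sees one signature, on a message that it does not choose. A lower
bound for this weak notion therefore applies also to chosen-message and many-time
security.

\subsection{Low-Degree Functions of the Oracle}

For a vector-valued function $f$ of $H$, let $E_xf$ be its average over the value
$H(x)$, and let $L_x\triangleq I-E_x$. These operators commute. Put
$E_S\triangleq\prod_{x\in S}E_x$ and $L_S\triangleq\prod_{x\in S}L_x$. The
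Efron--Stein components \cite{ES}
\[
f^S\triangleq L_SE_{\X\setminus S}f,\qquad S\subseteq\X,
\]
are orthogonal and sum to $f$. The component $f^S$ depends only on $H_S$, and
\begin{equation}\label{lap}
\E\|L_Cf\|^2=\sum_{S\supseteq C}\E\|f^S\|^2 ,
\end{equation}
where the expectations are over uniform $H$.

A function has \emph{degree at most $j$} if it is a sum of functions that each
depend on at most $j$ coordinates. In that case $L_Sf=0$ whenever $|S|>j$. The
query unitary has degree at most one, so a circuit with $j$ queries has degree at
most $j$. This is the basis of the polynomial method \cite{BBCMW}.

After deferring measurements, the final state of $\Gen$ is
$\sum_p|p\rangle\otimes a_p(H)$. Here $a_p$ has degree at most $k$, and
$\sum_p\|a_p(H)\|^2=1$. Likewise, $\Sign$ is described by operators
$U_{p,m,\sigma}(H)$ of degree at most $s$ such that
$\sum_\sigma U_{p,m,\sigma}(H)^\dagger U_{p,m,\sigma}(H)=I$ for every $H$. Thus
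\begin{equation}\label{real}
P(p,m,\sigma\mid H)=|\M|^{-1}\,\|U_{p,m,\sigma}(H)\,a_p(H)\|^2 .
\end{equation}

\subsection{Two Inequalities}

The first inequality is the standard hybrid bound.

\begin{lemma}\label{hybrid}{\rm\cite{BBBV}
Let $\xi_1,\dots,\xi_B$ be the states of a purified $B$-query algorithm just before
its queries, when the oracle is $\tilde H$. Suppose that $H$ agrees with $\tilde H$
outside $D\subseteq\X$. Then replacing $\tilde H$ by $H$ changes the acceptance
probability by at most $2\sum_j\|\Pi_D\xi_j\|$, where $\Pi_D$ projects onto query
inputs in $D$.}
\end{lemma}

The second inequality bounds the weight $\|b(H)\|^2$ in terms of oracles that are
fixed on a set $T$ and uniform elsewhere. Its constants do not depend on $\Y$.

\begin{lemma}\label{dual}{\rm
Let $b$ be a vector-valued function of $H$ and let $\phi$ be a nonnegative
function of $H$. Put $\phi_T\triangleq(E_{\X\setminus T}\,\phi^2)^{1/2}$. Then
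\begin{equation}\label{dualeq}
\E\big[\|b\|^2\phi\big]\leq
\sum_{S\subseteq\X}\ \sum_{T\subseteq S}2^{|S\setminus T|}\,
\E\big[\|b^S\|^2\phi_T\big].
\end{equation}}
\end{lemma}
\textbf{Proof}: We use induction on $|\X|$; for $\X=\emptyset$ there is equality.
Choose $x\in\X$ and put
\[
b_0=E_xb,\qquad b_1=L_xb,\qquad \bar\phi=E_x\phi,\qquad \psi=(E_x\phi^2)^{1/2},
\]
so that $0\leq\bar\phi\leq\psi$. Since $E_xb_1=0$,
\[
E_x[\|b\|^2\phi]=\|b_0\|^2\bar\phi
+2\,\mathrm{Re}\big\langle b_0,E_x[b_1(\phi-\bar\phi)]\big\rangle
+E_x[\|b_1\|^2\phi].
\]
By the Cauchy--Schwarz and Young inequalities, the middle term is at most
\[
2\|b_0\|\,(E_x\|b_1\|^2)^{1/2}(\psi^2-\bar\phi^2)^{1/2}
\leq(\psi-\bar\phi)\|b_0\|^2+(\psi+\bar\phi)E_x\|b_1\|^2 .
\]
Hence
\[
\E[\|b\|^2\phi]\leq\E[\|b_0\|^2\psi]+\E[\|b_1\|^2\phi]+2\,\E[\|b_1\|^2\psi].
\]
For each fixed value of $H(x)$, apply the induction hypothesis on
$\X\setminus\{x\}$ to the pairs $(b_0,\psi)$, $(b_1,\phi)$ and $(b_1,\psi)$. The
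three summands give exactly the terms of (\ref{dualeq}) with $x\notin S$, with
$x\in T$, and with $x\in S\setminus T$, respectively. \qed

\section{An Upper Bound on the Security}\label{bound}

\subsection{The Main Result}

\begin{theorem}\label{main}{\rm
Consider any signature scheme as above, with completeness $c$. Let $0<\eps<1$ and
suppose that $|\M|\geq48\cdot2^{49d}/\eps^2$. Then there is a forger that makes
\[
O\big(2^{200d}\,v^2\,\eps^{-15}\big)
\]
queries and succeeds with probability at least $c-\eps$. The implied constant is
absolute.}
\end{theorem}

\begin{remark}{\rm
Some condition on $|\M|$ is necessary, because Lamport's scheme signs
$\lfloor d/2\rfloor$-bit messages at an arbitrarily high security level. The
restriction to classical public keys is also necessary: with a limited number of
copies of a quantum public key, one-time signatures exist without any oracle
\cite{GC}. We have not optimized the numerical constants.}
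\end{remark}

\subsection{The Reference Experiment}

Fix $(p,m,\sigma)$ and abbreviate $a=a_p$ and $U=U_{p,m,\sigma}$. For disjoint
sets $C,N\subseteq\X$, write $S=C\cup N$ and define
\begin{equation}\label{g}
g_{C,N}\triangleq L_NE_{\X\setminus S}\big[\,U\cdot E_NL_C\,a\,\big].
\end{equation}
This is a function of $H_S$. Informally, the dependence on $C$ comes from the key,
and the dependence on $N$ is introduced by the signer.

We have $g_{C,N}=0$ if $|C|>k$, since then $L_Ca=0$. We also have $g_{C,N}=0$ if
$|N|>s$. Indeed, each term of $U$ is then independent of some coordinate in $N$,
and $E_NL_Ca$ is independent of all of them. So only sets with $|S|\leq d$ occur.

To each tuple $e=(p,m,\sigma,C,N,z,T)$ with $z\in\Y^S$ and $T\subseteq S$, assign
the weight
\[
\mu(e)\triangleq|\M|^{-1}\,|\Y|^{-|S|}\,\|g_{C,N}(z)\|^2,
\qquad Z\triangleq\sum_e\mu(e).
\]
The weight does not depend on $T$. Let $H_0$ be a uniform oracle, and let
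$H_0[z_T]$ denote $H_0$ with its values on $T$ overwritten by $z_T$.

\begin{lemma}\label{split}{\rm
For every nonnegative function $\phi(p,m,\sigma,H)$,
\[
\E_P\,\phi\leq15^d\sum_e\mu(e)\,
\Big(\E_{H_0}\,\phi(p,m,\sigma,H_0[z_T])^2\Big)^{1/2}.
\]
In particular, taking $\phi=1$ gives $Z\geq15^{-d}$.}
\end{lemma}

The proof is in Appendix~\ref{appA}. In the \emph{reference experiment} we draw $e$
with probability $\mu(e)/Z$, draw $H_0$ independently, and set $H=H_0[z_T]$. We
denote its law by $Q$, and call $T$ the set of \emph{planted} points. The law $Q$
depends only on the scheme, so the forger can compute with it at no query cost.

\subsection{Signing from a Sketch of the Key}

A \emph{sketch} is a triple $\kappa=(p,C,y)$ with $C\subseteq\X$ and $y\in\Y^C$.
The sketch of a tuple $e$ is $(p,C,z_C)$. Put
\[
W(\kappa)\triangleq\E\big[\,\|L_Ca_p\|^2\bigm|H_C=y\,\big].
\]
By (\ref{lap}) and the bound on the degree of $a_p$,
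\begin{equation}\label{mass}
\sum_\kappa2^{|C|}\,|\Y|^{-|C|}\,W(\kappa)
=\sum_p\sum_S3^{|S|}\,\E\|a_p^S\|^2\leq3^k\leq2^{2d}.
\end{equation}
For a given $H$, let $\nu_x$ be the law on $\Y$ that returns $H(x)$ with probability
$1/2$ and a uniform value otherwise. Let $\nu_N\triangleq\prod_{x\in N}\nu_x$.

\begin{lemma}\label{sim}{\rm
There is an oracle algorithm $\Sim^H(\kappa,m)$ that makes at most $s$ queries,
outputs a signature or a failure symbol $\bot$, and satisfies
\begin{equation}\label{simeq}
\sum_{N\subseteq\X\setminus C}2^{|N|}\,\E_{z_N\sim\nu_N}\|g_{C,N}(y,z_N)\|^2
\leq2^{10d}\,W(\kappa)\,\Pr[\Sim^H(\kappa,m)=\sigma]
\end{equation}
for every $\kappa=(p,C,y)$, $m$, $\sigma$ and $H$.}
\end{lemma}

The proof is in Appendix~\ref{appB}. The algorithm averages the key over the oracle
values on a random set $R$ of density $\theta\geq1/2$, and invents the other
values. It can then prepare the key with no queries. The signer is given real
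oracle values only inside $R$. The following example shows the effect of the
averaging.

\begin{example}{\rm \textbf{(A Query That Is Undone)}
Let $\ell=1$. Suppose that the key is $|\X|^{-1/2}\sum_x(-1)^{H(x)}|x\rangle$ and
that the signer removes the phases with one more query. Take $C=\emptyset$.
Averaging over $H_R$ deletes the terms with $x\in R$, so the signer obtains
$|\X|^{-1/2}\sum_{x\notin R}|x\rangle$. The mean of this vector over $R$ is
$1-\theta$ times the honest vector. In general the mean is a polynomial in
$\theta$ of degree at most $d$. Its value at $\theta=0$ is controlled, up to a
factor $2^{O(d)}$, by its values on $[1/2,1]$.}
\end{example}

We measure how hard a signature is to match by its \emph{rank},
\[
r(\kappa,m,\sigma,H)\triangleq
\Pr\big[\,\sigma'\neq\bot\ \text{ and }\
\alpha(p,m',\sigma';H)\geq\alpha(p,m,\sigma;H)\,\big],
\]
where $m'$ is uniform in $\M$ and $\sigma'$ is the output of $\Sim^H(\kappa,m')$.

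\begin{lemma}\label{transfer}{\rm
The reference experiment has the following properties.\\
(1) If $0\leq\phi(p,m,\sigma,H)\leq1$, then
$\E_P\,\phi\leq2^{16d}(\E_Q\,\phi)^{1/2}$.\\
(2) For every $\delta>0$, $Q\{r(\kappa,m,\sigma,H)\leq\delta\}\leq2^{16d}\delta$,
where $\kappa$ is the sketch of $e$.}
\end{lemma}
\textbf{Proof}: Let $\Psi(\kappa,m,\sigma,H)$ be nonnegative, with $\Psi=0$ when
$\sigma=\bot$. In the sum defining $Z\,\E_Q\Psi$, write $T=C'\cup N'$ with
$C'\subseteq C$ and $N'\subseteq N$, and fix $z_C=y$. We must average
$\|g_{C,N}(y,z_N)\|^2\,\Psi$ over uniform $z_N$ and over $H=H_0[z_T]$.

The pair $(z_N,H)$ can also be generated in the opposite order. Draw $H$ uniformly
subject to $H_{C'}=y_{C'}$, set $z_{N'}=H_{N'}$, and draw $z_{N\setminus N'}$
uniformly. For fixed $H$, the resulting laws of $z_N$ sum over $N'$ to
$2^{|N|}\nu_N$. Lemma~\ref{sim} therefore gives
\begin{equation}\label{dom}
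Z\,\E_Q\Psi\leq2^{10d}\sum_\kappa|\Y|^{-|C|}\,W(\kappa)\sum_{C'\subseteq C}
\E\big[\Psi(\kappa,m,\Sim^H(\kappa,m),H)\bigm|H_{C'}=y_{C'}\big],
\end{equation}
where $m$ and $H$ are uniform on the right side.

Taking $\Psi=1$ for $\sigma\neq\bot$ and using (\ref{mass}), we get
$Z\leq2^{12d}$. By Lemma~\ref{split} and the Cauchy--Schwarz inequality,
$\E_P\,\phi\leq15^dZ(\E_Q\,\phi^2)^{1/2}$. Since $\phi^2\leq\phi$, part (1) follows.

For part (2), let $\Psi$ be the indicator of $r\leq\delta$, and fix $\kappa$ and
$H$. Among the pairs $(m,\sigma)$ of rank at most $\delta$, if there are any,
choose one with the least value of $\alpha$. Its rank bounds the probability that
a uniform message and the output of $\Sim$ form any of these pairs. So each
expectation on the right side of (\ref{dom}) is at most $\delta$. Now use
(\ref{mass}) and $Z^{-1}\leq2^{4d}$. \qed

\subsection{Learning the Planted Points}

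Let $\eta>0$. The \emph{learner} starts from $(p,m,\sigma)$ and makes classical
queries. Its \emph{view} consists of this input and the queries and answers so
far. While some unqueried $x$ satisfies
\[
Q\{x\in T\mid\text{view}\}\geq\eta,
\]
it queries the first such $x$ in a fixed order. Let $\Lambda$ be the final set of
queried points. For the analysis, define in the reference experiment
\[
D\triangleq T\setminus\Lambda,\qquad\tilde H\triangleq H_0[z_{T\cap\Lambda}].
\]
Thus $\tilde H$ agrees with $H$ outside $D$, and it contains only those planted
values that the learner has found.

\begin{lemma}\label{learn}{\rm
In the reference experiment the following hold.\\
(1) $\E_Q|\Lambda|\leq d/\eta$.\\
(2) Given the final view, $\tilde H$ is independent of $e$, and each $x$ belongs to
$D$ with probability less than $\eta$.\\
(3) For every $\delta>0$,
$Q\{r(\kappa,m,\sigma,\tilde H)\leq\delta\}\leq2^{17d}\delta$.}
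\end{lemma}
\textbf{Proof}: Each query is a new point of $T$ with conditional probability at
least $\eta$, and $|T|\leq d$. This proves (1).

The learner is deterministic. Given $e$, a possible final view therefore occurs
exactly when $H_0$ takes the recorded values on $\Lambda\setminus T$. Hence, given
$e$ and the view, $\tilde H$ equals the recorded answers on $\Lambda$ and is
uniform outside $\Lambda$. This law does not involve $e$. The other assertion of
(2) is the stopping rule.

For (3), note that $\tilde H$ is one of the oracles $H_0[z_{T'}]$ with
$T'\subseteq S$, so
\[
\mathbf{1}\{r(\kappa,m,\sigma,\tilde H)\leq\delta\}\leq
\sum_{T'\subseteq S}\mathbf{1}\{r(\kappa,m,\sigma,H_0[z_{T'}])\leq\delta\}.
\]
Given $H_0$ and the other entries of $e$, the set $T$ is a uniform subset of $S$.
The expectation of the right side is thus at most
$2^d\,Q\{r(\kappa,m,\sigma,H)\leq\delta\}$, and Lemma~\ref{transfer}(2)
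applies. \qed

\subsection{Proof of Theorem~\ref{main}}

Choose the parameters in the following order:
\[
\gamma=\frac{\eps^2\,2^{-32d}}{24},\qquad\delta=2^{-17d}\gamma,\qquad
n=\Big\lceil\frac2\delta\ln\frac1\gamma\Big\rceil,\qquad
t=\Big\lceil\frac{32}{\eps^2}\ln\frac{2(n+1)}\gamma\Big\rceil,
\]
\[
B=ns+(n+1)tv,\qquad\eta=\Big(\frac\gamma{2B}\Big)^2 .
\]
The hypothesis on $\M$ says that $1/|\M|\leq\delta/2$. On input $(p,m,\sigma)$ the
forger does the following.
\begin{enumerate}
\item It runs the learner. It gives up if more than $d/(\eta\gamma)$ queries are
needed, or if it meets a view of $Q$-probability zero.
\item It samples a sketch $\kappa'$ from the conditional law under $Q$ of $\kappa$
given the final view.
\item For $i=1,\dots,n$, it draws a uniform $m_i$ and obtains $\sigma_i$ from
$\Sim^H(\kappa',m_i)$. It retains the pair if $\sigma_i\neq\bot$ and $m_i\neq m$.
It runs $\Ver$ $t$ times on each retained pair, and outputs a pair
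$(m^*,\sigma^*)$ with the highest acceptance frequency.
\end{enumerate}
Call a run \emph{bad} if it has no output or if
\[
\alpha(p,m^*,\sigma^*;H)<\alpha(p,m,\sigma;H)-\eps/2 .
\]
We claim that in the reference experiment a run is bad with probability at most
$6\gamma$. By Lemma~\ref{learn}(1) and Markov's inequality, the query limit in
Step~1 is exceeded with probability at most $\gamma$. It remains to prove the bound
$5\gamma$ with that limit removed.

Let $\mathcal A$ be the oracle algorithm that takes the view and $\kappa'$, performs
Step~3, and also runs $\Ver$ $t$ times on $(p,m,\sigma)$. It accepts if some
retained pair has a frequency at least that of $(m,\sigma)$ minus $\eps/4$. It
makes at most $B$ queries. By Hoeffding's inequality, for any fixed oracle, all its
frequencies are within $\eps/8$ of the true acceptance probabilities except with
probability $\gamma$.

First run $\mathcal A$ with the oracle $\tilde H$. By Lemma~\ref{learn}(2), the
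variables $e$, $\tilde H$ and $\kappa'$ are independent given the view. Hence
$(\kappa',m,\sigma,\tilde H)$ has the same law as $(\kappa,m,\sigma,\tilde H)$. By
Lemma~\ref{learn}(3), $r(\kappa',m,\sigma,\tilde H)>\delta$ except with probability
$\gamma$. In that case each trial has probability at least
$\delta-1/|\M|\geq\delta/2$ of giving a retained pair with
\[
\alpha(p,m_i,\sigma_i;\tilde H)\geq\alpha(p,m,\sigma;\tilde H).
\]
Some trial does so except with probability $(1-\delta/2)^n\leq\gamma$. If the
frequencies are also accurate, $\mathcal A$ accepts. Thus $\mathcal A^{\tilde H}$
accepts with probability at least $1-3\gamma$.

Next replace $\tilde H$ by $H$. Condition on the view, $\kappa'$ and $\tilde H$.
This fixes the states $\xi_j$ of $\mathcal A^{\tilde H}$, and each point still
belongs to $D$ with probability less than $\eta$. So
$\E\|\Pi_D\xi_j\|^2\leq\eta$ for each $j$. By Lemma~\ref{hybrid}, the acceptance
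probability changes by at most $2B\sqrt\eta=\gamma$.

Therefore, except with probability $5\gamma$, the algorithm $\mathcal A^H$ accepts
and all its frequencies are accurate. On this event Step~3 has an output, and
\[
\alpha(p,m^*,\sigma^*;H)\geq\alpha(p,m,\sigma;H)-\frac\eps8-\frac\eps4-\frac\eps8 .
\]
The claim follows.

We now return to the real experiment. Let $\phi(p,m,\sigma,H)$ be the probability
of a bad run for a fixed input and oracle. Lemma~\ref{transfer}(1) gives
\[
\E_P\,\phi\leq2^{16d}\sqrt{6\gamma}=\eps/2 .
\]
Since $\alpha\leq1$, the forger succeeds with probability at least
$c-\eps/2-\E_P\,\phi\geq c-\eps$.

It remains to count the queries. With $\tau=d+\ln(1/\eps)$ we have
$n=O(2^{49d}\eps^{-2}\tau)$ and $t=O(\eps^{-2}\tau)$, and hence
$B=O(2^{49d}\eps^{-4}\tau^2v)$. The total is at most
\[
\frac d{\eta\gamma}+B=\frac{4dB^2}{\gamma^3}+B
=O\big(2^{194d}\,d\,\tau^4\,v^2\,\eps^{-14}\big)
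=O\big(2^{200d}\,v^2\,\eps^{-15}\big).
\]
\qed

\section{Do Quantum Queries Help: Quantum vs Classical Schemes}\label{compare}

\subsection{The Optimal Number of Queries}

\begin{corollary}\label{tight}{\rm
Every scheme with completeness at least $3/4$ and $\lambda$ bits of security
satisfies
\begin{equation}\label{lower}
200\,(k+s)+2\log v\ \geq\ \min\{\lambda,\log|\M|\}-O(1).
\end{equation}
For $\lambda$-bit messages, the least possible value of $k+s+v$ is
$\Theta(\lambda)$, and this order is attained by a classical scheme.}
\end{corollary}
\textbf{Proof}: Take $\eps=1/4$. If the hypothesis of Theorem~\ref{main} fails, then
$\log|\M|<49d+10$. If it holds, the forger succeeds with probability at least
$1/2$, so its query bound exceeds $2^\lambda$. Both cases give (\ref{lower}).

For the upper bound, use Lamport's scheme \cite{Lamport} with
$\X=\Y=\{0,1\}^{3\lambda}$. The public key consists of the images of $2\lambda$
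random points, two for each message bit, and the signature reveals one point from
each pair. Thus $k=2\lambda$, $s=0$ and $v=\lambda$. A forgery contains a preimage
of one of the $\lambda$ unopened images. An algorithm with $q$ quantum queries
inverts the image of a random point with probability $O((q+1)^2/|\Y|)$ \cite{HRS}.
By guessing the position, we see that a forger with $2^\lambda$ queries succeeds
with probability $O(\lambda2^{-\lambda})$. \qed

\begin{remark}{\rm
By (\ref{lower}), the cost cannot be shifted to the verifier. For $\lambda$-bit
messages, key generation and signing together need $\Omega(\lambda)$ queries even
if verification is allowed $2^{o(\lambda)}$ quantum queries.}
\end{remark}

\subsection{Random Permutations}

Signatures are also built from one-way permutations, for which the ideal oracle is
a random permutation with forward queries.

\begin{corollary}{\rm
Let $\X=\Y$ and let $H$ be a uniformly random permutation. Consider a scheme with
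completeness $c$ for this oracle, and let $\eps$ and $\M$ be as in
Theorem~\ref{main}. Then some forger with $2^{O(d)}(v/\eps)^{O(1)}$ queries succeeds
with probability at least $c-3\eps$.}
\end{corollary}
\textbf{Proof}: The circuits of the scheme can be run with any function as their
oracle. Let $q=2^{O(d)}(v/\eps)^{O(1)}$ bound the total number of queries of $\Gen$,
$\Sign$, the forger of Theorem~\ref{main}, and $\Ver$. By \cite{Zh15}, a $q$-query
quantum algorithm distinguishes a random function on $\Y$ from a random permutation
with advantage at most $Kq^3/|\Y|$, where $K$ is absolute.

Suppose that $Kq^3/|\Y|\leq\eps$. With a random function, the completeness is at
least $c-\eps$, so the forger succeeds with probability at least $c-2\eps$. With a
random permutation, it succeeds with probability at least $c-3\eps$.

Otherwise $|\Y|<Kq^3/\eps$, and the forger reads all of $H$. It prepares the state
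$a_p(H)/\|a_p(H)\|$ and signs a fresh uniform message. This succeeds with
probability at least $c-1/|\M|\geq c-\eps$. \qed

\section{Conclusions}\label{concl}

We have shown that the Barak--Mahmoody lower bound holds, up to a constant factor
in the number of queries, for schemes with quantum algorithms and quantum secret
keys. With classical public keys and signatures, $\lambda$ bits of security for
$\lambda$-bit messages cost $\Theta(\lambda)$ random oracle queries, whether the
queries are classical or quantum.

Several questions remain. The constant in Theorem~\ref{main} is far from the
classical one, so a constant-factor quantum saving is not excluded. Our forger is
quantum, and we do not know whether $2^{O(k+s+v)}$ classical queries suffice.
Finally, the proof conditions on the signature and uses the independence of the
oracle values. It therefore does not cover signatures that are quantum states, or
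permutations that can also be queried in the inverse direction.

\appendix

\section{Proof of Lemma~\ref{split}}\label{appA}

Fix $(p,m,\sigma)$ and let $b=Ua$, which has degree at most $d$. Fix $S$ with
$|S|\leq d$. Expanding $I=\prod_{x\in S}(L_x+E_x)$ gives
$a=\sum_{C\subseteq S}L_CE_{S\setminus C}\,a$. By (\ref{g}),
\[
b^S=\sum_{C\subseteq S}L_C\,g_{C,S\setminus C}
=\sum_{A\subseteq C\subseteq S}(-1)^{|A|}E_A\,g_{C,S\setminus C}.
\]
The last sum has $3^{|S|}$ terms. The Cauchy--Schwarz and Jensen inequalities give
\[
\|b^S\|^2\leq3^d\sum_{A\subseteq C\subseteq S}E_A\|g_{C,S\setminus C}\|^2 .
\]
The operator $E_A$ is self-adjoint, and
$E_A\phi_T\leq(E_A\phi_T^2)^{1/2}=\phi_{T\setminus A}$. Substituting into
Lemma~\ref{dual}, we obtain
\[
\E[\|b\|^2\phi]\leq3^d\sum_{|S|\leq d}\ \sum_{A\subseteq C\subseteq S}\
\sum_{T\subseteq S}2^{|S\setminus T|}\,
\E\big[\|g_{C,S\setminus C}\|^2\,\phi_{T\setminus A}\big].
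\]

Now fix $S$, $C$ and $T'\subseteq S$, and sum $2^{|S\setminus T|}$ over the pairs
$(A,T)$ with $T\setminus A=T'$. This sum factors over the points of $S$. A point of
$T'$ contributes $1$. Any other point contributes at most $5$: it is either outside
$T$, with weight $2$ and at most two choices for membership in $A$, or in $T\cap A$,
with weight $1$. Hence
\[
\E[\|b\|^2\phi]\leq15^d\sum_{C,N}\ \sum_{T'\subseteq C\cup N}
\E\big[\|g_{C,N}\|^2\,\phi_{T'}\big],
\]
where $C$ and $N$ are disjoint. Finally,
$\phi_{T'}(z_{T'})^2=\E_{H_0}\,\phi(H_0[z_{T'}])^2$. Multiplying by $|\M|^{-1}$,
summing over $(p,m,\sigma)$ and using (\ref{real}) completes the proof. \qed

\section{Proof of Lemma~\ref{sim}}\label{appB}

Fix $\kappa=(p,C,y)$ and $m$, and let $\X'=\X\setminus C$. Let $f$ be $L_Ca_p$ with
its coordinates in $C$ fixed to $y$. Then $f$ is a function on $\Y^{\X'}$ of degree
at most $k$, and $W(\kappa)=\E\|f\|^2$. If $W(\kappa)=0$, both sides of
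(\ref{simeq}) vanish and $\Sim$ outputs $\bot$. Assume that $W(\kappa)>0$.

For $\theta\in[0,1]$, define a law $\pi_\theta$ on pairs $(R,F)$ with
$R\subseteq\X'$ and $F\in\Y^{\X'}$. Independently for each $x$, put $x$ in $R$ with
probability $\theta$. Draw $F(x)$ from $\nu_x$ if $x\in R$, and uniformly otherwise.
We call $(\mathbf 1\{x\in R\},F(x))$ the \emph{label} of $x$.

\medskip\noindent1. \emph{The algorithm.}
$\Sim$ picks $\theta$ uniformly from the nodes
\[
\theta_j=\frac{d+j}{2d},\qquad j=0,\dots,d .
\]
It then picks $(R,F_{\X'\setminus R})$ with probability
\[
\pi_\theta(R,F_{\X'\setminus R})\,\frac{\|(E_Rf)(F)\|^2}{W(\kappa)},
\]
and outputs $\bot$ with the remaining probability. These probabilities sum to at
most one, since $\E\|E_Rf\|^2\leq\E\|f\|^2$ for each $R$. Neither they nor the vector
$(E_Rf)(F)$ depend on $H$ or on $F_R$, so $\Sim$ can prepare the normalized vector
with no queries.

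For each $x\in R$, it tosses a fair coin to decide whether $F(x)$ is $H(x)$ or a
fresh uniform value. It runs $\Sign$ on the prepared vector with the oracle $(y,F)$
and outputs the result. This oracle equals $H$ on a known set and has known values
elsewhere. Each query to it costs one controlled query to $H$, which is implemented
by one ordinary query: when the control is off, the query is applied to a spare
answer register in uniform superposition.

Fix $H$ and $\sigma$, and put
\[
\Gamma(R,F)\triangleq U_{p,m,\sigma}(y,F)\,(E_Rf)(F).
\]
By construction,
\begin{equation}\label{prob}
W(\kappa)\Pr[\Sim^H(\kappa,m)=\sigma]
=\frac1{d+1}\sum_{j=0}^d\E_{\pi_{\theta_j}}\|\Gamma\|^2 .
\end{equation}

\medskip\noindent2. \emph{A polynomial in $\theta$.}
Let $N\subseteq\X'$ and $z\in\Y^N$. Give each $x\in N$ the label $(1,z(x))$, and
average $\Gamma$ over the other labels under $\pi_\theta$. Apply $L_N$ to the result
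as a function of $z$, and call the outcome $G_N(z;\theta)$.

If a term of $f$ depends only on the coordinates in $J$, then its image under $E_R$
depends only on the labels in $J$. So $\Gamma$ is a sum of terms that each depend on
at most $k+s=d$ labels. The law of each label is affine in $\theta$. Hence
$G_N(z;\theta)$ is a polynomial in $\theta$ of degree at most $d$. At $\theta=0$ we
have $R=N$, and $F$ is uniform outside $N$. Comparing with (\ref{g}),
\begin{equation}\label{zero}
G_N(z;0)=g_{C,N}(y,z).
\end{equation}

Lagrange interpolation gives $G_N(z;0)=\sum_j\beta_jG_N(z;\theta_j)$, where
\[
|\beta_j|=\prod_{i\neq j}\frac{d+i}{|i-j|}
=\frac d{d+j}\binom{2d}d\binom dj .
\]
Thus $\sum_j\beta_j^2\leq\binom{2d}d^3\leq64^d/(d+1)$, using
$\binom{2d}d\leq4^d/\sqrt{d+1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{extra}
\|G_N(z;0)\|^2\leq\frac{64^d}{d+1}\sum_{j=0}^d\|G_N(z;\theta_j)\|^2 .
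\end{equation}

\medskip\noindent3. \emph{A contraction.}
Let $\theta\geq1/2$. Let $h$ be a scalar function of the label of one point $x$, put
$h_1=h(1,\cdot)$, and let $u$ be the uniform law on $\Y$. Since $u\leq2\nu_x$,
\[
\E_{\nu_x}|h_1-\E_uh_1|^2
=\mathrm{Var}_{\nu_x}(h_1)+\big|\E_u(h_1-\E_{\nu_x}h_1)\big|^2
\leq3\,\mathrm{Var}_{\nu_x}(h_1).
\]
By the law of total variance,
$\mathrm{Var}_{\pi_\theta}(h)\geq\frac12\mathrm{Var}_{\nu_x}(h_1)$. Therefore the
linear map
\[
h\longmapsto\big(\E_{\pi_\theta}h,\ \ 6^{-1/2}(h_1-\E_uh_1)\big)
\]
is a contraction from the $L^2$ space of one label into
$\mathbb C\oplus L^2(\nu_x)$. The tensor product of these maps over $x\in\X'$, with
the identity on the space of values of $\Gamma$, is again a contraction. The image
of $\Gamma$ has components $6^{-|N|/2}G_N(\cdot\,;\theta)$ for $N\subseteq\X'$. Hence
\begin{equation}\label{bessel}
\sum_{N\subseteq\X'}6^{-|N|}\,\E_{z\sim\nu_N}\|G_N(z;\theta)\|^2
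\leq\E_{\pi_\theta}\|\Gamma\|^2 .
\end{equation}

Only sets with $|N|\leq d$ contribute to the left side of (\ref{simeq}), and for
these $2^{|N|}\leq12^d\,6^{-|N|}$. Applying (\ref{zero}), (\ref{extra}),
(\ref{bessel}) and (\ref{prob}) in turn proves (\ref{simeq}) with the constant
$12^d\cdot64^d=768^d\leq2^{10d}$. \qed

\end{document}
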